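\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAp}{Theorem A'}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\Mas}{n\text{-}\mathrm{Massey}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\sig}{\sigma}
\newcommand{\dbF}{\mathbb{F}}

\begin{document}

\title[The intersection theorem for the Zassenhaus filtration]
{A direct proof of Efrat's intersection theorem for the Zassenhaus filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

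\begin{abstract}
Let $G$ be a profinite group whose relations lie in the $n$-th term of the $p$-Zassenhaus filtration of a free profinite group.
Efrat showed that, under a condition on $n$-fold Massey products, $G_{n+1}$ is the common kernel of the unipotent $(n+1)$-dimensional representations of $G$ over $\dbF_p$.
We give a short proof of this theorem from the definitions.
It rests on a dimension count in the group algebra of a finite $p$-group and on one observation about coboundaries, and it needs no duality theory, transgression or Magnus isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$.
For a profinite group $G$ put $G_1=G$ and
\[
G_n=G_{\lceil n/p\rceil}^p\prod_{i+j=n}[G_i,G_j]\qquad(n\geq2).
\]
Here and below, subgroups of profinite groups are closed, and homomorphisms and cochains are continuous.
The sequence $(G_n)$ is the \textbf{$p$-Zassenhaus filtration} of $G$.
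It is termwise the smallest descending sequence which starts at $G$ and satisfies $[G_i,G_j]\leq G_{i+j}$ and $G_i^p\leq G_{ip}$.
An epimorphism $G\to H$ maps $G_n$ onto $H_n$, and each $G/G_n$ has $p$-power exponent.

This note concerns Efrat's description of the filtration by representations \cite{Efr14a}.
We keep his names for the theorems.
The first one treats free groups.

\begin{thmA}
For a free pro-$p$ group $S$ and $n\geq1$ one has $S_n=\bigcap\Ker(\rho)$, where $\rho$ runs over the homomorphisms $S\to\GL_n(\dbF_p)$.
\end{thmA}

The main theorem allows relations.
Write $\U_n$ for the group of upper-triangular unipotent $n\times n$ matrices over $\dbF_p$, and $H^i(G)$ for $H^i(G,\dbF_p)$.
For $n\geq2$, the $n$-fold Massey products of classes of degree one span a subspace $H^2(G/G_n)_{\Mas}$ of $H^2(G/G_n)$; the definition is recalled in \S\ref{sec Massey}.
The \textbf{$n$-th Massey kernel condition} on $G$ requires that
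\[
\Ker\bigl(\inf\colon H^2(G/G_n)_{\Mas}\to H^2(G)\bigr)
\]
be spanned by the $n$-fold Massey products which it contains.
For $n=1$ the condition is empty.

\begin{thmAp}
Let $n\geq1$ and $G=S/N$, where $S$ is a free profinite or free pro-$p$ group of any rank, and $N\leq S_n$ is normal in $S$.
Assume the $n$-th Massey kernel condition for $G$.
Then $G_{n+1}=\bigcap\Ker(\rho)$, where $\rho$ runs over the homomorphisms $G\to\U_{n+1}$.
\end{thmAp}

The case $n=2$ originates in work on absolute Galois groups (\cite{MS96}, \cite{EM11}, \cite{EM17}).
The general proof in \cite{Efr14a} first describes $S_n$ by power series, quoting Jennings' theorem and the Magnus isomorphism.
It then uses the uniqueness and multi-linearity of Massey products to compute a transgression pairing, and passes from $S$ to $G$ by a second pairing.
It returns to representations by means of a duality criterion from \cite{EM17}, Hoechsmann's lemma and an induction on $n$.

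Shorter proofs of Theorem A were found by Efrat \cite{Efr14b} and by Min\'a\v c and T\^an \cite{MT15}; see also \cite{CE16}.
They quote the power series description of $S_n$, and do not cover Theorem A'.
Efrat \cite{Efr23} later characterized cohomologically, in a much more general setting, when such an intersection formula passes from $S$ to a quotient.
Recently Min\'a\v c, T\^an and Tr\`a \cite{MTT25} proved a variant of Theorem A' with larger target groups and no kernel condition.
Their proof takes Theorem A as an input, and again goes through transgression pairings.

The proof given here needs no pairing, and it includes the part of Jennings' theorem that it uses.
Given $\sig\in S_n\setminus NS_{n+1}$, we work in the group algebra of a finite quotient of $G$, rather than in that of $S$.
A linear form on this algebra yields a function $f\colon S\to\dbF_p$ which vanishes on $N$ but not at $\sig$, and which is a linear combination of upper right entries of representations $S\to\U_{n+1}$ (\S\S\ref{sec algebra}--\ref{sec words}).
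The coboundaries of such entries give precisely the Massey products (\S\ref{sec Massey}).
The kernel condition then allows us to rewrite $f$ on $S_n$ using only representations which kill $N$, and one of these must detect $\sig$ (\S\ref{sec main}).

Several ingredients are borrowed.
Proposition \ref{Jennings} is due to Jennings \cite{Jen41}.
Its proof below is the dimension count of the Jennings--Quillen theory (\cite{Qui68}, \cite[\S3.14]{Ben91}), arranged so that only the easy, spanning half of the Poincar\'e--Birkhoff--Witt argument occurs.
Lemma \ref{expansion} is a truncated Magnus expansion \cite{Mag35}; both it and the representations attached to words appear in power series form in \cite[\S7]{Efr14a} and \cite[\S5]{Efr14b}.
The matrix form of defining systems is Dwyer's \cite{Dwy75}.
Lemma \ref{vanishing} is a cochain-level substitute for the injectivity of transgression and the formula for it in \cite[\S9]{Efr14a}, where earlier versions are listed.
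What this note contributes is the shortcut through Proposition \ref{separation} and Lemma \ref{vanishing}.

In \cite{Efr14a} the way to Theorem A' leads through the following duality.
We do not need it, but it follows in a few lines from the same two statements, as does the converse of Theorem A' (\S\ref{sec B}).

\begin{thmB}
Let $S$ be as above and $n\geq2$.
\begin{enumerate}
\item[(a)]
$H^2(S/S_n)_{\Mas}$ is canonically the Pontryagin dual of $S_n/S_{n+1}$.
\item[(b)]
$H^2(S/S_n)_{\Mas}=\Ker\bigl(\inf\colon H^2(S/S_n)\to H^2(S/S_{n+1})\bigr)$.
\end{enumerate}
\end{thmB}

\section{Preliminaries on nilpotent ideals}
\label{sec algebra}
Let $J$ be a nilpotent two-sided ideal in a finite $\dbF_p$-algebra.
The sets $1+J^k$, $k\geq1$, are groups.
For $g,h\in1+J$, with $[g,h]=g\inv h\inv gh$, we have
\begin{equation}
\label{identities}
\begin{split}
gh-1&=(g-1)+(h-1)+(g-1)(h-1),\\
[g,h]-1&=g\inv h\inv\bigl((g-1)(h-1)-(h-1)(g-1)\bigr),\\
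g^p-1&=(g-1)^p.
\end{split}
\end{equation}

\begin{lem}
\label{easy inclusion}
A homomorphism $\varphi$ from a profinite group $G$ to $1+J$ maps $G_k$ into $1+J^k$ for every $k$.
\end{lem}
\begin{proof}
By (\ref{identities}), the subgroups $D_k=\varphi\inv(1+J^k)$ satisfy $[D_i,D_j]\leq D_{i+j}$ and $D_i^p\leq D_{ip}$.
Also $D_1=G$, so $G_k\leq D_k$.
\end{proof}

For example, $\U_{n+1}=1+J$, where $J$ is the ideal of matrices with zero diagonal in the algebra of upper-triangular matrices.
Here $J^{n+1}=0$ and $J^n=\dbF_pE_{1,n+1}$, where the $E_{ij}$ are the matrix units.
Given a homomorphism $\rho\colon G\to\U_{n+1}$, we denote its entries by $\rho_{ij}$ and call $c_\rho=\rho_{1,n+1}$ its \textbf{corner}.
The lemma gives
\begin{equation}
\label{corner}
\rho(G_{n+1})=1,\qquad
\rho(\sig\tau)=\rho(\sig)+c_\rho(\tau)E_{1,n+1}\quad(\sig\in G,\ \tau\in G_n).
\end{equation}

A second example is the augmentation ideal $I$ of $\dbF_p[P]$, for a finite $p$-group $P$.
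It is nilpotent, because $P$ acts trivially on every composition factor of $\dbF_p[P]$.
In this case the lemma has a converse.

\begin{prop}[Jennings]
\label{Jennings}
If $g\in P$ and $g-1\in I^m$, then $g\in P_m$.
\end{prop}
\begin{proof}
The graded algebra $B=\bigoplus_{k\geq0}I^k/I^{k+1}$ has dimension $|P|$.
By Lemma \ref{easy inclusion} and the first identity in (\ref{identities}), the map $g\mapsto g-1$ induces homomorphisms
\[
\theta_k\colon P_k/P_{k+1}\to I^k/I^{k+1}\qquad(k\geq1).
\]
Let $L_k$ be the image of $\theta_k$.
Then $L_1=I/I^2$ generates the algebra $B$.
The other two identities show that
\[
xy-yx\in L_{i+j},\qquad x^p\in L_{ip}\qquad(x\in L_i,\ y\in L_j).
\]

Choose a basis $y_1,\ldots,y_d$ of $\bigoplus_kL_k$ consisting of homogeneous elements.
In a product of the $y_i$, exchanging two adjacent factors changes the product by a linear combination of products with fewer factors.
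A product with $p$ equal adjacent factors is itself such a combination.
By induction on the number of factors, $B$ is therefore spanned by the monomials $y_1^{e_1}\cdots y_d^{e_d}$ with $0\leq e_i<p$.
Hence
\[
|P|=\dim B\leq p^d=\prod_k|L_k|\leq\prod_k(P_k:P_{k+1})\leq|P|.
\]
Equality holds throughout, so every $\theta_k$ is injective.
If now $g\notin P_m$, then $g\in P_k\setminus P_{k+1}$ for some $k<m$, and thus $g-1\notin I^{k+1}\supseteq I^m$.
\end{proof}

\section{Words and unipotent matrices}
\label{sec words}
From now on $S$ is a free profinite or free pro-$p$ group with basis $A$.
Thus $A$ generates $S$, and every open normal subgroup contains all but finitely many elements of $A$.
Moreover, every map from $A$ to a finite $p$-group which sends all but finitely many elements to $1$ extends to a homomorphism on $S$.

For a word $w=a_1\cdots a_k$ in the alphabet $A$, of length $|w|=k\geq0$, define a homomorphism
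\[
\rho_w\colon S\to\U_{k+1},\qquad \rho_w(a)=1+\sum_{i\,:\,a_i=a}E_{i,i+1}\quad(a\in A).
\]
Let $\eps_w$ be its corner; for the empty word this is the constant $1$.
The block of $\rho_w$ in rows and columns $i,\ldots,j$ is a homomorphism which agrees with $\rho_{a_i\cdots a_{j-1}}$ on $A$, and hence on $S$.
So $(\rho_w)_{ij}=\eps_{a_i\cdots a_{j-1}}$ for $i\leq j$, and matrix multiplication gives
\begin{equation}
\label{product rule}
\eps_w(\sig\tau)=\sum_{w=uv}\eps_u(\sig)\eps_v(\tau)\qquad(\sig,\tau\in S).
\end{equation}

\begin{lem}
\label{expansion}
Let $\varphi\colon S\to1+J$ be a homomorphism, with $J$ as in \S\ref{sec algebra}.
For $w=a_1\cdots a_k$ put $x_w=(\varphi(a_1)-1)\cdots(\varphi(a_k)-1)$.
Then for $n\geq1$ and $\sig\in S$,
\[
\varphi(\sig)\equiv\sum_{|w|\leq n}\eps_w(\sig)x_w\pmod{J^{n+1}}.
\]
\end{lem}
\begin{proof}
Only finitely many $x_w$ in the sum are nonzero.
By (\ref{product rule}), the sum defines a homomorphism $S\to1+J/J^{n+1}$.
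Its value at $a\in A$ is $1+x_a=\varphi(a)$.
\end{proof}

\begin{prop}
\label{separation}
Let $N$ be a normal subgroup of $S$, let $n\geq1$, and let $\sig\in S\setminus NS_{n+1}$.
There is a linear combination $f$ of the functions $\eps_w$, $1\leq|w|\leq n$, such that $f|_N=0$ and $f(\sig)\neq0$.
\end{prop}
\begin{proof}
Since $S/NS_{n+1}$ is a pro-$p$ group, there is an epimorphism $\varphi$ from $S$ onto a finite $p$-group $P$ which kills $NS_{n+1}$ but not $\sig$.
As $P_{n+1}=\varphi(S_{n+1})=1$, Proposition \ref{Jennings} gives $\varphi(\sig)-1\notin I^{n+1}$.
Take a linear form $\ell$ on $\dbF_p[P]$ which vanishes on $I^{n+1}$ but not at $\varphi(\sig)-1$, and put $f(\tau)=\ell(\varphi(\tau)-1)$.
Then $f|_N=0$ and $f(\sig)\neq0$.
By Lemma \ref{expansion}, $f=\sum_{1\leq|w|\leq n}\ell(x_w)\eps_w$.
\end{proof}

\begin{cor}
\label{free case}
For $n\geq1$, the common kernel of the homomorphisms $S\to\U_n$ is $S_n$.
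\end{cor}
\begin{proof}
We may assume that $n\geq2$.
All these homomorphisms kill $S_n$, by (\ref{corner}).
For $\sig\notin S_n$, Proposition \ref{separation} with $N=1$ gives a word $w$ with $1\leq|w|<n$ and $\eps_w(\sig)\neq0$.
Thus $\rho_w(\sig)\neq1$, and $\U_{|w|+1}$ embeds in $\U_n$.
\end{proof}

Every $p$-subgroup of $\GL_n(\dbF_p)$ is conjugate to a subgroup of $\U_n$, so this proves Theorem A.

\section{Massey products as coboundaries}
\label{sec Massey}
Let $n\geq2$ and $Q=S/S_n$.
We regard functions on a quotient of $S$ as functions on $S$.
For $1$-cochains with values in $\dbF_p$ we write
\[
(\partial c)(\sig,\tau)=c(\sig)+c(\tau)-c(\sig\tau),\qquad(c\cup c')(\sig,\tau)=c(\sig)c'(\tau).
\]

A \textbf{defining system} on $Q$ is a family of cochains $m_{ij}\colon Q\to\dbF_p$, for $1\leq i<j\leq n+1$ and $(i,j)\neq(1,n+1)$, such that
\begin{equation}
\label{defining system}
\partial m_{ij}=-\sum_{i<k<j}m_{ik}\cup m_{kj}.
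\end{equation}
The \textbf{$n$-fold Massey products} in $H^2(Q)$ are the classes of the cocycles $-\sum_{k=2}^nm_{1k}\cup m_{k,n+1}$ obtained from defining systems.
These are the conventions of \cite{Efr14a}, where $m_{ij}$ is called $c_{i,j-1}$.

Equation (\ref{defining system}) says exactly that the $m_{ij}$ are the entries of a homomorphism from $Q$ to $\U_{n+1}/(1+\dbF_pE_{1,n+1})$.
Such a homomorphism lifts to a homomorphism $\rho\colon S\to\U_{n+1}$: give each $\rho(a)$, $a\in A$, the corner $0$.
Conversely, by (\ref{corner}), the entries of any $\rho\colon S\to\U_{n+1}$ other than its corner factor through $Q$, and so give a defining system.
Furthermore,
\[
\partial c_\rho=-\sum_{k=2}^n\rho_{1k}\cup\rho_{k,n+1}.
\]

Let $C$ be the space of functions on $S$ spanned by the corners of all homomorphisms $S\to\U_{n+1}$.
For $f\in C$, the last formula shows that $\partial f$ is a $2$-cocycle on $Q$, although $f$ need not be a function on $Q$.
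We obtain a linear map
\[
\mu\colon C\to H^2(Q),\qquad\mu(f)=[\partial f],
\]
and we have shown:

\begin{lem}
\label{Massey corners}
The $n$-fold Massey products in $H^2(Q)$ are precisely the classes $\mu(c_\rho)$, for $\rho\colon S\to\U_{n+1}$.
Consequently, $\mu(C)=H^2(Q)_{\Mas}$.
\qed
\end{lem}

By (\ref{corner}), every $f\in C$ vanishes on $S_{n+1}$ and satisfies
\begin{equation}
\label{additive}
f(\sig\tau)=f(\sig)+f(\tau)\qquad(\sig\in S,\ \tau\in S_n).
\end{equation}

\begin{lem}
\label{vanishing}
Let $N\leq S_n$ be normal in $S$, and let $f\in C$.
Then $\mu(f)$ inflates to $0$ in $H^2(S/N)$ if and only if $f|_N=0$.
In particular, $\mu(f)=0$ if and only if $f|_{S_n}=0$.
\end{lem}
\begin{proof}
If $f|_N=0$, then $f$ is a cochain on $S/N$, by (\ref{additive}), so $\partial f$ is a coboundary there.

Conversely, let $\partial f=\partial b$ for a cochain $b$ on $S/N$.
Then $f-b$ is a homomorphism $S\to\dbF_p$, so it vanishes on $S_2\supseteq N$.
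For $\tau\in N$ we get $f(\tau)=b(\tau)=b(1)=f(1)=0$.
\end{proof}

\begin{rem}
It is known that the $n$-fold Massey product on $Q$ is an everywhere defined, single-valued and multi-linear function of the characters $m_{i,i+1}$ (\cite{Vog05}, \cite[\S8]{Efr14a}).
We shall not use this, but it can be read off from the above.
Indeed, any $n$ characters of $S$ form the superdiagonal of some $\rho\colon S\to\U_{n+1}$.
By Lemma \ref{expansion} and (\ref{corner}),
\[
c_\rho=\sum_{a_1,\ldots,a_n\in A}\rho_{12}(a_1)\cdots\rho_{n,n+1}(a_n)\,\eps_{a_1\cdots a_n}\quad\text{on }S_n,
\]
and by Lemma \ref{vanishing}, $\mu(c_\rho)$ is a linear function of this restriction.
\end{rem}

\section{Proof of Theorem A'}
\label{sec main}
For $n=1$ the theorem says that characters separate the points of the elementary abelian pro-$p$ group $G/G_2$, which is clear.
Let $n\geq2$.
Then $G/G_n=Q$ and $G_{n+1}=NS_{n+1}/N$.
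By (\ref{corner}), every homomorphism $G\to\U_{n+1}$ kills $G_{n+1}$.
So let $\sig\in S\setminus NS_{n+1}$.
We must find $\rho\colon S\to\U_{n+1}$ with $\rho(N)=1$ and $\rho(\sig)\neq1$.

If $\sig\notin S_n$, then Corollary \ref{free case} gives a homomorphism $S\to\U_n\hookrightarrow\U_{n+1}$ which kills $S_n\supseteq N$ but not $\sig$.

Suppose that $\sig\in S_n$, and take $f$ as in Proposition \ref{separation}.
The functions $\eps_w$ with $1\leq|w|<n$ vanish on $S_n$, by (\ref{corner}), and $S_n$ contains both $N$ and $\sig$.
After deleting these terms from $f$ we therefore have
\[
f\in C,\qquad f|_N=0,\qquad f(\sig)\neq0.
\]
By Lemma \ref{vanishing}, $\mu(f)$ inflates to $0$ in $H^2(G)$.
The kernel condition and Lemma \ref{Massey corners} now give
\[
\mu(f)=\sum_{i=1}^r\lambda_i\,\mu(c_{\rho_i})\qquad(\lambda_i\in\dbF_p,\ \ \rho_i\colon S\to\U_{n+1}),
\]
where each $\mu(c_{\rho_i})$ inflates to $0$ in $H^2(G)$.
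By Lemma \ref{vanishing}, each $c_{\rho_i}$ vanishes on $N$, so $\rho_i(N)=1$, by (\ref{corner}).
By the same lemma, $f=\sum_i\lambda_ic_{\rho_i}$ on $S_n$.
Since $f(\sig)\neq0$, we have $\rho_i(\sig)\neq1$ for some $i$.
\qed

\begin{rem}
\label{pro-p quotient}
As observed in \cite[\S11]{Efr14a}, only the maximal pro-$p$ quotient $G(p)=G/T$ needs to have a presentation as in the theorem.
Indeed, $T$ lies in every $G_k$, so the conclusion is the same for $G$ and $G(p)$.
So is the kernel condition: $H^1(T)=0$, and hence $H^2(G(p))\to H^2(G)$ is injective, by the five-term sequence.

In particular, let $\cd_p(G)\leq1$.
Then $H^2(G(p))=0$, and a pro-$p$ group with trivial $H^2$ is free \cite[Ch.\ I, \S4.2]{Ser97}.
Thus $G_n$ is the common kernel of the homomorphisms $G\to\U_n$, for every $n$.
\end{rem}

\section{Proof of Theorem B}
\label{sec B}
In this section we use Pontryagin duality in the following form: if $V$ is an elementary abelian pro-$p$ group, then the only subspace of $\Hom(V,\dbF_p)$ which separates the points of $V$ is the whole space.

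\medskip

(a)\quad
By (\ref{additive}) and Lemmas \ref{Massey corners} and \ref{vanishing}, the rule $\mu(f)\mapsto f|_{S_n}$ is a well-defined injective linear map
\begin{equation}
\label{duality}
H^2(Q)_{\Mas}\to\Hom(S_n/S_{n+1},\dbF_p).
\end{equation}
Its definition does not involve the basis $A$.
By Corollary \ref{free case} (for $n+1$) and (\ref{corner}), its image separates points.
So it is an isomorphism.

\medskip

(b)\quad
Lemma \ref{vanishing} with $N=S_{n+1}$ gives the inclusion $\subseteq$.
Conversely, let $z$ be a $2$-cocycle on $Q$ with $z=\partial b$ for a cochain $b$ on $S/S_{n+1}$.
Subtracting the constant $b(1)$ from $b$ and $z$ does not change $[z]$, so assume that $b(1)=0$.
For $\sig\in S$ and $\tau\in S_n$ we have $z(\sig,\tau)=z(\sig,1)=b(1)=0$.
Thus $b$ satisfies (\ref{additive}).
By (a), $b$ agrees on $S_n$ with some $f\in C$.
Then $b-f$ is a cochain on $Q$, and $[z]=\mu(f)$.
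\qed

\medskip

It follows that the hypothesis of Theorem A' is also necessary (compare \cite{Efr23}).

\begin{cor}
\label{converse}
Let $G=S/N$ with $N\leq S_n$ and $n\geq2$.
If $G_{n+1}$ is the common kernel of the homomorphisms $G\to\U_{n+1}$, then $G$ satisfies the $n$-th Massey kernel condition.
\end{cor}
\begin{proof}
By Lemma \ref{vanishing}, the isomorphism (\ref{duality}) takes the kernel of inflation to $G$ onto $\Hom(S_n/NS_{n+1},\dbF_p)$.
It takes the Massey products in this kernel to the characters $c_\rho|_{S_n}$ with $\rho(N)=1$.
By assumption these characters separate the points of $S_n/NS_{n+1}$, so they span.
\end{proof}

\section{Examples}
Two familiar cases with $n=2$ illustrate the role of the kernel condition.
Here the Massey products are the classes $-\chi\cup\chi'$.
A minimal presentation $S/N$ of a pro-$p$ group has $N\leq S_2$, so by Remark \ref{pro-p quotient} there is no restriction on the relations.

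\begin{exam}
Let $G$ be the absolute Galois group of a field $K$ which contains a primitive $p$-th root of unity.
Kummer theory identifies $H^1(G)=H^1(G/G_2)$ with $K^\times/K^{\times p}$.
By the Merkurjev--Suslin theorem \cite{MS82}, the kernel of the cup product $H^1(G)^{\otimes2}\to H^2(G)$ is spanned by the pure tensors $(a)\otimes(1-a)$, $a\neq0,1$.
Hence the second Massey kernel condition holds, and $G_3$ is the common kernel of the homomorphisms $G\to\U_3$.
This is the result of \cite{MS96} for $p=2$ and of \cite{EM17} for odd $p$, derived in this way in \cite[\S12]{Efr14a}.
\end{exam}

\begin{exam}
Let $p=2$ and let $G$ be the quaternion group of order $8$, so $G_3=1$.
As $\U_3$ is dihedral of order $8$, no homomorphism $G\to\U_3$ is injective, and therefore all of them kill the center of $G$.
Accordingly, the kernel condition fails.
For a basis $x,y$ of $H^1(G/G_2)$, the kernel of inflation is spanned by $x^2+xy+y^2$, which is not a product of two linear forms over $\dbF_2$.
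\end{exam}

\end{document}
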